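# CscK metrics on ruled manifolds without the sufficiently smooth hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortu and Sektnan proved that the projectivisation of a simple semistable bundle with locally free graded object, over a cscK base with discrete automorphism group, has cscK metrics in adiabatic classes exactly when the bundle is adiabatically slope stable. They expected local freeness to be unnecessary. In rank two, over a base of any dimension, we prove their equivalence whenever the singular scheme of the graded object has log canonical threshold greater than 1. We also disprove their expectation in general: on surfaces, every singularity with threshold less than 1 occurs in a counterexample.

## 1. Introduction

Let $(B,L)$ be a polarised complex manifold of dimension $n\ge2$ and $\mathcal E$ a vector bundle on $B$. Let $\pi:X=\mathbb P(\mathcal E)\to B$ be the bundle of lines, and put $L_k=\mathcal O(1)+k\pi^*L$. Consider the hypothesis

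$(*)$ $\ c_1(L)$ contains a cscK metric and $\operatorname{Aut}(B,L)$ is discrete.

### Previous results

Under $(*)$, Hong [Ho] proved that $c_1(L_k)$ contains a cscK metric for $k\gg0$ if $\mathcal E$ is slope stable. Ross and Thomas [RT] proved that it does not if $\mathcal E$ is slope unstable. They used the test configurations $\mathcal X_{\mathcal F}$ induced by saturated subsheaves $\mathcal F\subset\mathcal E$; see also [KR]. In rank two, $\mathcal X_{\mathcal F}$ is given by the order of vanishing along the divisor $\mathbb P(\mathcal F)$.

Ortu and Sektnan call $\mathcal E$ *adiabatically slope stable* if each saturated $0\ne\mathcal F\ne\mathcal E$ has $\mathrm{DF}(\mathcal X_{\mathcal F},L_k)>0$ for $k\gg0$. Their main theorem [OS, Theorem 1.1] assumes $(*)$ and that $\mathcal E$ is simple and *sufficiently smooth*, meaning that its Jordan–Hölder graded object is locally free. It says that cscK metrics exist for $k\gg0$ if and only if $\mathcal E$ is adiabatically slope stable. They write: "We expect the same results to hold without the sufficiently smooth hypothesis."

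General Yau–Tian–Donaldson theorems are now available [Li, BJ4, DZ, Tr], but they require control of all degenerations. I know of no earlier existence result in adiabatic classes for a semistable bundle with singular graded object.

### New results

A strictly semistable bundle of rank two is an extension
$$0\to S\to\mathcal E\to Q\otimes I_Z\to0. \tag{1.1}$$
Here $S,Q$ are line bundles of equal slope, and $Z$ is empty or a local complete intersection of codimension two. A simple such bundle is sufficiently smooth exactly when $Z=\emptyset$.

Let $D=\mathrm{Bl}_ZB$, with $I_Z\mathcal O_D=\mathcal O(-F)$ and $K_D=K_B+F$. Put
$$\xi=Q-S,\qquad\theta=kL-Q,\qquad\Omega_s=\theta+s(\xi-F),$$
$$\beta_k=\frac{d}{dt}\Big|_{t=0}\frac{\int_t^{1-t}(1-s)(\Omega_s+tK_D)^n\,ds}{\int_t^{1-t}(\Omega_s+tK_D)^n\,ds}.$$
This is an explicit rational function of $k$. On a surface,
$$L_k^3\,\beta_k=\kappa+O(1/k),\qquad \kappa=(S-Q)\cdot\big(c_1(\mathcal E)+\tfrac12K_B\big)-\tfrac32\operatorname{length}Z. \tag{1.2}$$

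**Theorem A.** *Assume $(*)$. Let $\mathcal E$ be a simple bundle as in (1.1) with $\operatorname{lct}(B,I_Z)>1$. The following are equivalent.*

1. *$c_1(L_k)$ contains a cscK metric for all $k\gg0$.*
2. *$(X,L_k)$ is K-stable for all $k\gg0$.*
3. *$\mathcal E$ is adiabatically slope stable.*
4. *$\beta_k>0$ for all $k\gg0$.*

The case $Z=\emptyset$ is the rank two case of [OS]. The hypothesis holds whenever $Z$ is smooth, or is locally contained in a smooth hypersurface. On a surface it says that $Z$ is curvilinear. Section 7 gives examples with $Z\neq\emptyset$ and $\kappa>0$ on every surface of Picard number at least two.

**Theorem B.** *Let $(B,L)$ be a polarised surface of Picard number at least two. Let $\mathfrak j\subset\mathbb C\{x,y\}$ be a two-generated ideal of finite colength with $\operatorname{lct}(\mathfrak j)<1$. There is a simple, adiabatically slope stable bundle (1.1), with $Z$ a disjoint union of copies of $V(\mathfrak j)$, such that $(X,L_k)$ is K-unstable for all $k\gg0$. In particular $c_1(L_k)$ contains no cscK metric.*

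A product of two curves of genus at least two satisfies $(*)$, so the expectation of [OS] is false. I do not treat the borderline case $\operatorname{lct}=1$, or singular graded objects in rank at least three.

The proof of Theorem A bounds the non-Archimedean Mabuchi functional from below directly. Its first step is an adjunction inequality in the spirit of Abban–Zhuang [AZ].

## 2. Non-Archimedean tools

Let $Y$ be a projective variety of dimension $p$, and $Y^{\rm an}$ its Berkovich space for the trivial absolute value. Let $Y^{\rm div}$ be the dense set of divisorial valuations, including the trivial valuation $o$. Write $\omega\le\omega'$ if $\omega'-\omega$ is nef.

A *Fubini–Study (FS) function* for a rational ample class $\omega$ has the form $m^{-1}\max_j(\lambda_j-v(\sigma_j))$, where the $\sigma_j\in H^0(m\omega)$ have no common zero. For real ample $\omega$, let $\mathcal P(\omega)$ be the set of continuous $\omega$-psh functions. It is the uniform closure of the FS functions of rational ample classes $\le\omega$. Every $\varphi\in\mathcal P(\omega)$ has $\max\varphi=\varphi(o)$.

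We use the following known facts.

**(T1) Energy** [BJ1]. The energy pairing $(\omega_0,\varphi_0)\cdots(\omega_p,\varphi_p)$ is symmetric and multilinear, and vanishes if all $\varphi_i=0$. Let $\Pi$ be a product of $p$ pairs, each with $\varphi_i\in\mathcal P(\omega_i)$, or with $\omega_i$ nef and $\varphi_i=0$. Then $(0,u)\cdot\Pi=\int u\,d\Pi$ for a positive measure of mass $\omega_1\cdots\omega_p$. For an effective Cartier divisor $G$, the Poincaré–Lelong formula reads
$$(G,0)\cdot\Pi=\Pi|_G+\int v(G)\,d\Pi. \tag{2.1}$$
(For FS functions this is intersection theory on a test configuration. It passes to uniform limits by the Chern–Levine–Nirenberg inequality.) Put
$$V_\omega=\frac{\omega^p}{p!},\quad e_\omega(\varphi)=\frac{(\omega,\varphi)^{p+1}}{(p+1)!},\quad e^\Theta(\varphi)=\frac{(\Theta,0)(\omega,\varphi)^p}{p!},\quad \mathrm{MA}(\varphi)=\frac{(\omega,\varphi)^p}{p!}.$$
Also put $E=e/V_\omega$, $\mu_\varphi=\mathrm{MA}(\varphi)/V_\omega$ and $J(\varphi)=\max\varphi-E(\varphi)$.

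The functional $e$ is increasing and concave, with $e(\psi)-e(\varphi)\le\int(\psi-\varphi)\mathrm{MA}(\varphi)$. For $\varphi\le0$, positivity gives $e^\Theta(\varphi)\le0$ when $\Theta$ is nef, and
$$\begin{aligned}\omega\le\omega'\le c\omega\ &\Rightarrow\ c^{p+1}e_\omega(\varphi)\le e_{\omega'}(\varphi)\le e_\omega(\varphi),\\ \pm\Theta\le c\omega\ &\Rightarrow\ |e^\Theta(\varphi)|\le c(p+1)|e(\varphi)|.\end{aligned}\tag{2.2}$$

**(T2) Envelopes** [BJ1]. If $Y$ is smooth, every continuous $u$ has a largest minorant $w\in\mathcal P(\omega)$. On any $Y$, if such a $w$ exists, $\mathrm{MA}(w)$ is carried by $\{w=u\}$. By locality of $\mathrm{MA}$, if $\psi\le\varphi$ in $\mathcal P(\omega)$ then $1_{\{\psi=\varphi\}}\mathrm{MA}(\psi)\le\mathrm{MA}(\varphi)$.

**(T3) Measures** [BJ1; BJ3, §§1–2]. For a probability measure $\nu$ put
$$\|\nu\|_\omega=\sup_{\psi\in\mathcal P(\omega)}\Big(E(\psi)-\int\psi\,d\nu\Big).$$
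Then $\|\mu_\varphi\|=E(\varphi)-\int\varphi\,d\mu_\varphi\le pJ(\varphi)$. When finite, $\|\nu\|_\omega$ is differentiable in $\omega$, and
$$V_\omega\nabla_\Theta\|\mu_\varphi\|_\omega=e^\Theta(\varphi)-p\,\frac{\Theta\cdot\omega^{p-1}}{\omega^p}\,e(\varphi).$$
There are $C,\rho>0$, depending only on $p$, such that for $\pm\Theta\le c\omega$ with $c\le1/C$,
$$|\nabla_\Theta\|\nu\|_\omega|\le Cc\|\nu\|_\omega,\qquad \big|\|\nu\|_{\omega+\Theta}-\|\nu\|_\omega-\nabla_\Theta\|\nu\|_\omega\big|\le Cc^{1+\rho}\|\nu\|_\omega, \tag{2.3}$$
and such that for $\psi\le0$ in $\mathcal P(\omega)$,
$$\int|\psi|\,d\mu_\varphi\le C|E(\psi)|^\rho\max\{|E(\psi)|,J(\varphi)\}^{1-\rho}. \tag{2.4}$$
If $\|\nu_j\|+\int\varphi\,d\nu_j\to E(\varphi)$, then $\nu_j\to\mu_\varphi$ weakly and $\nabla_\Theta\|\nu_j\|\to\nabla_\Theta\|\mu_\varphi\|$.

**(T4) The Mabuchi functional.** For klt $Y$, let $A_Y$ be the largest lower semicontinuous extension of the log discrepancy to $Y^{\rm an}$ [BJ3]. With $\hat S=-pK_Y\cdot\omega^{p-1}/\omega^p$, put
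$$\operatorname{Per}(\varphi)=\int A_Y\,\mathrm{MA}(\varphi)+e^{K_Y}(\varphi),\qquad V_\omega M(\varphi)=\operatorname{Per}(\varphi)+\hat S\,e(\varphi).$$
On a polarised manifold, if $M\ge\delta J$ on $\mathcal P(\omega)$ for some $\delta>0$, then a cscK metric exists [Li].

Conversely, by [BJ4, Theorem A] and [BJ3], hypothesis $(*)$ gives $\int A_B\,d\nu+\nabla_{K_B}\|\nu\|_L\ge\delta\|\nu\|_L$ for some $\delta>0$ and all $\nu$ of finite energy. With (2.3), this yields $\delta_0>0$ such that
$$\nabla_{K_B}\|\nu\|_L\ge-(1-\delta_0)\int A_B\,d\nu. \tag{2.5}$$

**(T5) Okounkov bodies.** Let $Y$ be normal, $G$ a prime Cartier divisor, and $u:Y^{\rm div}\to\mathbb R$ bounded below. Define
$$\tilde e_\omega(u)=\sup e_\omega(\psi),\qquad\tilde e_{\omega;G}(u)=\sup e_\omega(\psi|_G),$$
both over $\psi\in\mathcal P(\omega)$ with $\psi\le u$. They depend only on $\omega$ and the bounded function $\min(u,u(o))$. By (2.2) they are continuous in these data, for the sup norm.

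For rational $\omega$, give $\sigma\in H^0(m\omega)$ the weight $\inf_v(v(\sigma)+mu(v))$. The volume of a filtration is the supremum of the energies of its FS approximants [BJ2]. So the total weight on $H^0(m\omega)$ is $(\tilde e_\omega(u)+o(1))m^{p+1}$. In the same way, $\tilde e_{\omega;G}(u)$ computes the total weight of the quotient filtration on $G$.

Let $\Sigma$ be the Okounkov body for a flag starting with $G$, and let $g$ be the concave transform of the filtration [BC]. Put $\omega_x=\omega-xG$ and $u_x=u+xv(G)$, where $x>0$ and $\omega_x$ is ample. For rational $x$, apply the slicing theorem [LM, §4 and Appendix] to each level of the filtration. It shows that $g|_{\{x_1=x\}}$ is the concave transform of the quotient filtration of $(\omega_x,u_x)$. Hence, for $c\in\mathbb R\cup\{\infty\}$,
$$\int_\Sigma\min(g,c)=\tilde e_\omega(\min(u,c)),\qquad\int_{\Sigma\cap\{x_1=x\}}\min(g,c)=\tilde e_{\omega_x;G}(\min(u_x,c)), \tag{2.6}$$
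$$\tilde e_\omega(u)=\tilde e_{\omega_x}(u_x)+\int_0^x\tilde e_{\omega_y;G}(u_y)\,dy. \tag{2.7}$$
By continuity these hold for real $x$, and (2.7) holds for real $\omega$.

We now prove three lemmas.

**Lemma 1.** *If $Y$ is klt and $\varphi\in\mathcal P(\omega)$, then*
$$\operatorname{Per}(\varphi)=\lim_{t\downarrow0}t^{-1}\big(\tilde e_{\omega+tK_Y}(\varphi+tA_Y)-e_\omega(\varphi)\big).$$

*Proof.* By the minimax theorem,
$$\frac{\tilde e_{\omega+tK}(\varphi+tA)}{V_{\omega+tK}}=\min_\nu\Big(\|\nu\|_{\omega+tK}+\int(\varphi+tA)\,d\nu\Big).$$
We must show that this has right derivative $M(\varphi)$ at $0$. Taking $\nu=\mu_\varphi$ gives the upper bound.

Minimisers $\nu_t$ have bounded energy, since the minimum is at most $\max\varphi$. By (2.3), the minimum equals
$$\Big[\|\nu_t\|_\omega+\int\varphi\,d\nu_t\Big]+t\Big[\nabla_K\|\nu_t\|_\omega+\int A\,d\nu_t\Big]+o(t).$$
The first bracket is at least $E(\varphi)$. It tends to $E(\varphi)$ along any sequence on which the difference quotient is bounded above. The last statement of (T3) and lower semicontinuity of $A$ give the lower bound. ∎

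For $\varphi\in\mathcal P(\omega)$ and $\Lambda\in\mathbb R$, define the *tail*
$$w_\Lambda(\varphi)(v)=\inf_{a\ge1}\frac{\varphi(av)+\Lambda}{a},\qquad T_\varphi(\Lambda)=-e(w_\Lambda(\varphi)).$$
The operation $w_\Lambda$ commutes with restriction to subvarieties.

**Lemma 2.** *The function $w=w_\Lambda(\varphi)$ is the largest element of $\mathcal P(\omega)$ below $\min(\varphi+\Lambda,0)$. The function $T_\varphi$ is convex and nonincreasing, and*
$$T_\varphi(\Lambda)\le\int(-\varphi-\Lambda)_+\,\mathrm{MA}(\varphi).$$
*The restriction $\nu$ of $\mathrm{MA}(w)$ to $Y^{\rm an}\setminus\{o\}$ satisfies $\nu\le\mathrm{MA}(\varphi)$, and its mass $|\nu|$ is at most $-T_\varphi'(\Lambda-)$.*

*Proof.* Suppose $\varphi+\Lambda=m^{-1}\max(\lambda_j-v(\sigma_j))$ with $\lambda_j\in\mathbb Q$. Linear programming duality gives
$$mw=\max_{(p_j)}\Big(\min\big(0,\textstyle\sum p_j\lambda_j\big)-\sum p_jv(\sigma_j)\Big),$$
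where $(p_j)$ runs over probability vectors. Finitely many rational vectors suffice, so $w$ is FS. Uniform approximation gives $w\in\mathcal P(\omega)$ in general. A nonpositive $\psi\in\mathcal P(\omega)$ satisfies $\psi(v)\le\psi(av)/a$ for $a\ge1$, which proves maximality. Since $w_\Lambda$ is concave and increasing in $\Lambda$, $T_\varphi$ is convex and nonincreasing.

By (T2), $\mathrm{MA}(w)$ is carried by two sets. On $\{w=\varphi+\Lambda\}$ it is at most $\mathrm{MA}(\varphi)$. On $\{w=0\}$ it is at most $V_\omega\delta_o$. This gives $\nu\le\mathrm{MA}(\varphi)$. With $-e(w)\le\int(-w)\mathrm{MA}(w)$ it also gives the bound on $T_\varphi$.

For $\epsilon>0$, the function $w_{\Lambda-\epsilon}+\epsilon-w$ is at most $\epsilon$ everywhere and at most $0$ on the carrier of $\nu$. So $e(w_{\Lambda-\epsilon}+\epsilon)-e(w)\le\epsilon(V_\omega-|\nu|)$. This says $\epsilon|\nu|\le T_\varphi(\Lambda-\epsilon)-T_\varphi(\Lambda)$. ∎

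The iteration in the next proof is borrowed from the $L^{2/m}$ extension theorem of Berndtsson and Păun [BP].

**Lemma 3.** *Let $X$ be smooth and $D$ a prime divisor with $(X,D)$ plt. Put $A_{X,D}=A_X-v(D)$. Let $\omega$ and $\omega_t=\omega+t(K_X+D)$ be ample $\mathbb Q$-line bundles, with $t\in\mathbb Q_{>0}$. For $\Phi\in\mathcal P(\omega)$,*
$$\tilde e_{\omega_t;D}(\Phi+tA_{X,D})\ge\tilde e_{\omega|_D+tK_D}(\Phi|_D+tA_D).$$

*Proof. Step 1.* Let $N$ be an ample line bundle, $\Psi\in\mathcal P(N)$, and $0\neq\sigma\in H^0(D,K_D+N)$ with $-v(\sigma)\le\Psi+A_D$ on $D^{\rm div}$. We claim that for each $\epsilon>0$ there is an extension $\tilde\sigma\in H^0(X,K_X+D+N)$ with $-v(\tilde\sigma)\le\Psi+A_{X,D}+\epsilon$ on $X^{\rm div}$.

After increasing $\Psi$ slightly, we may assume it is FS with rational constants. As in Lemma 2, $\inf_{a>0}\Psi(av)/a=-v(\mathfrak b)/r$ for an ideal $\mathfrak b$ with $\mathfrak b\otimes\mathcal O(rN)$ globally generated. By homogeneity, $v(\sigma)+A_D(v)\ge v(\mathfrak b)/r$ on $D^{\rm div}$. In particular $\mathfrak b\mathcal O_D\ne0$. Fix a rational $c$ slightly below $1/r$. Since $D$ is klt, $v(\sigma)+A_D(v)>cv(\mathfrak b)$ for nontrivial $v$.

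Take a log resolution $\tau:X'\to X$ with $\mathfrak b\mathcal O_{X'}=\mathcal O(-G)$, and let $D'$ be the strict transform of $D$. Put
$$\Xi=\lceil K_{X'}+D'-\tau^*(K_X+D)-cG\rceil.$$
The strict inequality says that $\sigma$ gives a section of $\tau^*(K_X+D+N)+\Xi$ on $D'$. This section extends to $X'$, because $H^1(K_{X'}+\lceil\tau^*N-cG\rceil)=0$ by Kawamata–Viehweg vanishing.

The positive part of $\Xi$ is exceptional, so the extension descends to a section $\tilde\sigma$ on $X$. An snc boundary is log canonical, so $v(\tilde\sigma)+A_{X,D}(v)\ge cv(\mathfrak b)\ge-cr\Psi(v)$. Taking $cr$ close to $1$ proves the claim.

*Step 2.* Let $u=m^{-1}\max(\lambda_j-v(\sigma_j))$ be an FS function for $\omega_t|_D$ with $u\le\Phi|_D+tA_D$. We may assume $mt>1$. Suppose that $\psi\in\mathcal P(\omega_t)$ satisfies
$$\psi\le\Phi+tA_{X,D},\qquad\psi|_D\ge u-c.$$
The constant $\psi=\min\Phi$ does so for some $c$.

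Apply Step 1 to $\sigma_j$ with $\Psi_j=(m-1/t)(\psi+c)+\Phi/t-\lambda_j$. The extensions satisfy
$$m^{-1}(\lambda_j-v(\tilde\sigma_j))\le\Phi+tA_{X,D}+c',\qquad c'=\Big(1-\frac1{mt}\Big)c+\frac\epsilon m.$$
So $\max\{\min\Phi,\ m^{-1}\max_j(\lambda_j-v(\tilde\sigma_j))-c'\}$ has the two properties of $\psi$, with $c'$ in place of $c$. Iterating makes $c$ arbitrarily small. Taking the supremum over $u$ proves the lemma. ∎

## 3. Slicing along the destabilising section

From now on $k$ is large. Positive constants $C,c$ are independent of $k$ and of the potentials, unless stated otherwise.

The map $\mathcal O(-1)\to\pi^*\mathcal E\to\pi^*Q$ vanishes on a divisor with local equation $\zeta_1y_1+\zeta_2y_2$, where $I_Z=(\zeta_1,\zeta_2)$. This divisor is $D=\mathrm{Bl}_ZB$, and
$$L_k=\theta+D,\qquad D|_D=\xi-F,\qquad K_X=-2D+K_B+\xi.$$
For $\Theta$ in a bounded subset of $N^1(B)$ and $0<s\le2$, the class $\theta+\Theta+sD$ is ample on $X$, and $\pm\Theta\le(C/k)\Omega_s$ on $D$.

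For $x=1-s-t$, the class $L_k+tK_X-xD$ restricts to $\Omega_s+tK_D$. Hence
$$V_{L_k+tK_X}=\int_t^{1-t}V_{\Omega_s+tK_D}\,ds,$$
and $\beta_k$ is $1$ plus the derivative, in the direction $K_X$, of the expected vanishing order along $D$. This is the Mabuchi functional of $\mathcal X_S$ [BJ3]. The central fibre of $\mathcal X_S$ is reduced, so $\beta_k=\mathrm{DF}(\mathcal X_S,L_k)$ in the normalisation of [BHJ].

Write $V=\theta^n/n!$, $V_s=V_{\Omega_s}$ and $V_X=V_{L_k}$. Let $\hat S$ and $\hat S_B$ be the constants of (T4) for $(X,L_k)$ and $(B,L)$. Since $\xi\cdot L^{n-1}=F\cdot L^{n-1}=0$, we have $(\Omega_s+tK_D)^n=(\theta+tK_B)^n+O(k^{n-2})$ as polynomials in $s,t$. Therefore
$$V_s=V+O(k^{n-2}),\qquad\hat S=2+\hat S_B/k+O(k^{-2}),\qquad\beta_k=O(k^{-2}). \tag{3.1}$$
On a surface, with $l=\operatorname{length}Z=-F^2$, integration gives
$$L_k^3\beta_k=(2\theta\cdot\xi+\xi^2-l)\big(\tfrac32-\tfrac14\hat S\big)-\tfrac12(K_B\cdot\xi+l),$$
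which proves (1.2). So far $Z$ was arbitrary.

**Until the end of Section 6, assume the hypotheses of Theorem A.** Then $I_Z$ has order one at each generic point of $Z$. So the hypersurface $D$ is regular in codimension one, hence normal. Moreover $A_D=A_B-v(F)\ge2c_0A_B$ for some $c_0>0$. Thus $D$ is klt, and $(X,D)$ is plt by inversion of adjunction [KM, Theorem 5.50].

Fix a divisor $P$ on $B$ with $P-F$ very ample on $D$, and general $\Delta_1,\Delta_2\in|P-F|$. The pair $(D,\Delta_1+\Delta_2)$ is log canonical, so
$$v(F)+\tfrac12\big(v(\Delta_1)+v(\Delta_2)\big)\le A_B-\tfrac12A_D\le(1-c_0)A_B. \tag{3.2}$$
Writing $K_D=(K_B+P)-(P-F)$ and using (2.2), we also get
$$\operatorname{Per}(u)\ge-(C/k)|e(u)|\qquad(u\in\mathcal P(\Omega_s),\ u\le0). \tag{3.3}$$

### The slices of a potential

Fix $\varphi\in\mathcal P(L_k)$. For $0<s<1$, let $\Phi_s\in\mathcal P(\theta+sD)$ be the largest function below $\varphi+(1-s)v(D)$. It exists by (T2), after truncating this obstacle at $\max\varphi$. The family $\Phi_s$ is bounded and concave in $s$, hence continuous in the sup norm.

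Let $\ell(s)=\alpha(1-s)+\alpha_0$ be a supporting line at $s=\frac12$ of the concave function $\max(\Phi_s|_D)$. Put
$$u_s=\Phi_s|_D-\ell(s)\le0,\quad z(s)=-\max u_s,\quad h(s)=-e(u_s),\quad\mathcal A(s)=\int A_B\,\mathrm{MA}(u_s),$$
and let $\mathbf h=\int_0^1h$ and $\mathbf A=\int_0^1\mathcal A$. The function $z\ge0$ is convex, with $z(\frac12)=0$.

Take $\Sigma$ and $g$ as in (T5) for $(L_k,\varphi,D)$, and let $\Sigma_s$ be the slice $x_1=1-s$. It has volume $V_s$. The function $f=\ell(s)-g$ is bounded and convex. By (2.6) and Lemma 2,
$$\int_{\Sigma_s}(f-\Lambda)_+=T_{u_s}(\Lambda),\qquad f|_{\Sigma_s}\ge z(s),\qquad\int_{\Sigma_s}f=h(s). \tag{3.4}$$
Since $\max\varphi=\sup g\le\max\ell$,
$$J(\varphi)\le|\alpha|+\mathbf h/V_X. \tag{3.5}$$
The limits $h(0+)$ and $h(1-)$ exist, by Brunn–Minkowski applied to the truncated epigraph of $f$.

**Proposition 4.**
$$V_XM(\varphi)\ge\alpha V_X\beta_k+\int_0^1\operatorname{Per}(u_s)\,ds+h(0+)+h(1-)-\hat S\,\mathbf h.$$

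*Proof.* Let $t$ be small and rational, and slice $L_k+tK_X$ along $D$ using (2.6). At $x=1-s-t$, the class is $\theta+sD+t(K_X+D)$. The obstacle is $\varphi+(1-s)v(D)+tA_{X,D}$, which is at least $\Phi_s+tA_{X,D}$. Lemma 3 for rational $s$, and continuity in $s$, give
$$\tilde e_{L_k+tK_X}(\varphi+tA_X)\ge\int_t^{1-t}\Big(\ell(s)V_{\Omega_s+tK_D}+\tilde e_{\Omega_s+tK_D}(u_s+tA_D)\Big)ds.$$
At $t=0$ there is equality. We take right derivatives using Lemma 1, and add $\hat Se(\varphi)$. The terms containing $\ell$ give $\alpha V_X\beta_k$. The moving endpoints in the other term give $h(0+)+h(1-)$.

It remains to justify Fatou's lemma. Multiplication by the section of $mtF$ embeds $H^0(m(\Omega_s+tK_B))$ in $H^0(m(\Omega_s+tK_D))$. It does not decrease weights, and its image has codimension $O(t)m^n$. With (2.2), this gives
$$\tilde e_{\Omega_s+tK_D}(u_s+tA_D)\ge\tilde e_{\Omega_s+tK_B}(u_s)-O(t)\ge-h(s)-O(t).$$
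The constants depend on $k$ and $\varphi$ but not on $s$, as required. ∎

## 4. An estimate on one slice

The next proposition says that the stability of $B$ survives on $D$, with enough to spare to pay for the restriction of a small tail to $\Delta_1$ and $\Delta_2$. For related persistence of coercivity under blow-up, see [BJT].

**Proposition 5.** *There are $\delta,C>0$ such that the following holds for all sufficiently small $\eta>0$, all $k\ge1/\eta$ and all $0<s<1$. Let $u\in\mathcal P(\Omega_s)$ with $u\le0$. Put $z=-\max u$, $h=-e(u)$ and $\mathcal A=\int A_B\,\mathrm{MA}(u)$.*

*(a) We have $h-zV_s\le Ck\mathcal A$ and, for $\Lambda>0$,*
$$T_u(z+\Lambda)\le C\Big(\frac{h-zV_s}{\Lambda k^n}+\frac1{k^2}\Big)^{1/n}k\mathcal A.$$

*(b) If $-T_u'(\Lambda+)\le2\eta V_s$ and $w=w_\Lambda(u)$, then $T_u(\Lambda)\le C\eta^{1/(2n)}k\mathcal A$ and*
$$\operatorname{Per}(u)-\frac{\hat S_B}kh+\frac12\sum_{i=1}^2e(w|_{\Delta_i})\ge\delta\mathcal A-Ck^{n-2}\Lambda.$$

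*Proof.* We may assume $\mathcal A<\infty$. In (b) we have $\Lambda\ge z$. Replacing $(u,\Lambda)$ by $(u+z,\Lambda-z)$ changes the left side by $O(k^{n-2}z)$. So we may assume $z=0$.

Divide $\Omega_s$, $u$ and $\Lambda$ by $k$. The class becomes $\omega=L'-\varepsilon F$, with $L'=L+O(1/k)$ and $\varepsilon=s/k$. All factors of $k$ disappear from the assertions, except for the term $k^{-2}$ in (a) and the last term of (b), which becomes $C\Lambda/k$. Below, $o(1)$ tends to zero with $\eta$, uniformly in all other data.

*Step 1: a pointwise bound.* Let $L''$ lie in a fixed small neighbourhood of $L$. Let $\psi\in\mathcal P(L''-\varepsilon F)$ on $D$, or $\psi\in\mathcal P(L'')$ on $B$, with $\max\psi=0$. We claim that for all $\Lambda'>0$,
$$-\psi\le CA_B,\qquad-\psi\le\Lambda'+C\big(|e(\psi)|/\Lambda'+\varepsilon^2\big)^{1/n}A_B. \tag{4.1}$$
It suffices to treat rational classes, FS functions and divisorial $v$. Put $\zeta=|e(\psi)|/\Lambda'+\varepsilon^2$. For large divisible $m$, the sections of weight at least $-m\Lambda'$ form a nonzero subspace of $H^0(B,mL'')$. Its codimension is at most $C\zeta m^n$, since all weights are nonpositive.

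Let $b\in B$ lie in the centre of $v$. The bundle $mL''$ separates jets of order $cm$ at $b$, and its nonzero sections have multiplicity at most $Cm$. So the subspace contains $\sigma\neq0$ with $\operatorname{mult}_b\sigma\le C\min(1,\zeta^{1/n})m$. Now $-\psi(v)\le\Lambda'+v(\sigma)/m$, and Skoda's inequality gives $v(\sigma)\le A_B(v)\operatorname{mult}_b\sigma$. This proves (4.1).

Integrating against $\mathrm{MA}(u)$ and using Lemma 2 proves (a). If $\mathcal A=0$, then $h=0$, so $u=0$ and (b) is immediate. Otherwise fix $\Lambda'=\eta^{-1/2}\mathcal A$. By convexity, $T_u(\Lambda)\le C\eta\Lambda'+T_u(\Lambda')$, which gives the first claim of (b).

*Step 2: comparison with $B$.* Let $\nu$ be as in Lemma 2. All terms in (b) are continuous in $\Lambda$. After increasing $\Lambda$ slightly, we may therefore assume $|\nu|\le2\eta V_\omega$. Put
$$\mu=\mu_u,\qquad\mu'=\mu-(\nu-|\nu|\delta_o)/V_\omega,\qquad\mathcal A'=\int A_B\,d\nu.$$
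We regard $\mu$ and $\mu'$ also as measures on $B^{\rm an}$. We claim that
$$\|\mu\|_{L''-\varepsilon F}=\|\mu\|_{L''}+o(1)\mathcal A=\|\mu'\|_{L''}+o(1)\mathcal A. \tag{4.2}$$

By (4.1), all three energies are $O(\mathcal A)$. In their definitions we need only consider $\psi$ with $\max\psi=0$ and $|e(\psi)|\le C\mathcal A$. Such $\psi$ satisfy $\int(-\psi-\Lambda')_+\,d\mu=o(1)\mathcal A$. Since $\eta\Lambda'=o(1)\mathcal A$, the second equality follows.

For the first, use the inclusion $H^0(D,m(L''-\varepsilon F))\subset H^0(B,mL'')$, which has codimension $O(\varepsilon^2)m^n$. Comparing total weights gives
$$\tilde e_{L''}(\max(\psi,-\Lambda'))\ge e(\psi)-C\varepsilon^2\Lambda'\quad\text{for $\psi$ on }D,$$
$$\tilde e_{L''-\varepsilon F}(\psi+\varepsilon v(F))\ge e(\psi)\quad\text{for $\psi$ on }B.$$
These extend to real classes by continuity. Both modifications change $\int\psi\,d\mu$ by $o(1)\mathcal A$. This proves (4.2).

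Apply (4.2) with $L''=L'$ and $L''=L'+tK_B$. Since $\pm K_B\le C\omega$, the uniform estimate (2.3) gives
$$\big|\nabla_{K_B}\|\mu\|_\omega-\nabla_{K_B}\|\mu'\|_L\big|\le\big(o(1)/t+Ct^\rho\big)\mathcal A.$$
Letting $t\to0$ slowly with $\eta$ makes the right side $o(1)\mathcal A$. Now (2.5) yields
$$e^{K_B}(u)-\hat S_Bh\ge-(1-\delta_0)(\mathcal A-\mathcal A')-o(1)\mathcal A. \tag{4.3}$$

*Step 3: the boundary terms.* By (2.1), $\operatorname{Per}(u)=\mathcal A+e^{K_B}(u)+e(u|_F)$. Since $u\ge w-\Lambda$ and $F\cdot\omega^{n-1}=O(1/k)$, we have $e(u|_F)\ge e(w|_F)-C\Lambda/k$. By (2.1), (2.2) and (3.2),
$$e(w|_F)+\tfrac12\sum_ie(w|_{\Delta_i})\ge e^P(w)-(1-c_0)\mathcal A'\ge-o(1)\mathcal A-(1-c_0)\mathcal A'.$$
Together with (4.3), this bounds the left side of (b) below by
$$\delta_0(\mathcal A-\mathcal A')+c_0\mathcal A'-o(1)\mathcal A-C\Lambda/k.$$
Take $\delta=\frac12\min(\delta_0,c_0)$. ∎

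## 5. Summing the slices

Let $I=[a,a']$, with $0<a\le\frac14$ and $a'=1-a$. For a function $y$ on $I$ put
$$\partial[y]=y(a)+y(a')-2\int_Iy.$$
This is nonnegative when $y$ is convex and nonnegative. The function $h$ need not be convex, because $\Omega_s$ moves in the direction $-F$. The next lemma corrects for this by moving along segments on which the coefficient of $F$ is constant.

**Lemma 6.** *Let $w_s\in\mathcal P(\Omega_s)$, $s\in I$, be nonpositive, concave in $s$ and continuous in the sup norm. Put $T(s)=-e(w_s)$, and let $\Delta\in\{\Delta_1,\Delta_2\}$. Then*
$$\partial[T]-\int_Ie(w_s|_\Delta)\,ds\ge-\frac Ck\int_IT.$$

*Proof.* For $a\le r\le s\le a'$ put
$$\Omega_{s,r}=\Omega_s-(s-r)\Delta=\Omega_r+(s-r)(\xi-P),\qquad w_{s,r}=w_s+(s-r)v(\Delta).$$
Define the nonnegative functions $U(s)=-\tilde e_{\Omega_{s,a}}(w_{s,a})$ and $U_r(s)=-\tilde e_{\Omega_{s,r};\Delta}(w_{s,r})$. By (2.7) and the definitions,
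$$T(s)=U(s)+\int_a^sU_r(s)\,dr,\qquad U_r(r)=-e(w_r|_\Delta).$$

Fix $r$. The classes $\Omega_{s,r}$ lie between $(1-C/k)\Omega_r$ and $(1+C/k)\Omega_r$. A convex combination of competitors for $U_r(r)$ and $U_r(a')$ is a competitor at the corresponding intermediate $s$. Use concavity of the energy in the class $(1+C/k)\Omega_r$, together with (2.2). It follows that $U_r$ is at most $1+C/k$ times its chord on $[r,a']$. Hence
$$(2-C/k)\int_r^{a'}U_r\le U_r(r)+U_r(a').$$
In the same way $(2-C/k)\int_IU\le U(a)+U(a')$. Integrate the first inequality over $r\in I$ and add the second. ∎

**Proposition 7.** *There is $c_1>0$ such that for all large $k$ and all $\varphi\in\mathcal P(L_k)$,*
$$V_XM(\varphi)\ge\alpha V_X\beta_k+c_1(\mathbf A+\mathbf h/k).$$

*Proof.* Put $\mathbf A_I=\int_I\mathcal A$, $\mathbf h_I=\int_Ih$, $h_\partial=h(a)+h(a')$ and
$$\mathfrak B=\int_I\operatorname{Per}(u_s)\,ds+h_\partial-\hat S\,\mathbf h_I.$$
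By Proposition 4, it suffices to prove $\mathfrak B\ge c_1(\mathbf A_I+\mathbf h_I/k)$ uniformly in $a$. We may assume $\mathfrak B<\infty$, so that $\mathbf A_I<\infty$. By (3.3),
$$h_\partial\le\mathfrak B+3\mathbf h_I. \tag{5.1}$$

Fix a small $\eta$, put $R=(1-\eta)V$, and take $k$ large in terms of $\eta$. Let $f^*(s,\cdot)$ be the increasing rearrangement of $f|_{\Sigma_s}$ on $[0,V_s]$. By Brunn–Minkowski applied to sublevel sets, $f^*(s,y)$ is convex in $s$ for $0<y\le R$. So $b(s)=\int_0^Rf^*(s,y)\,dy$ is convex.

Let $\Lambda(s)$ be the affine function equal to $f^*(s,R)$ at $s=a$ and $s=a'$. Put $w_s=w_{\Lambda(s)}(u_s)$, which is concave in $s$, and $T(s)=-e(w_s)$. Since $\Lambda(s)\ge f^*(s,R)$, the set $\{f>\Lambda(s)\}\cap\Sigma_s$ has volume at most $V_s-R\le2\eta V_s$. By (3.4), Proposition 5(b) applies. Moreover
$$h(s)\le b(s)+(V_s-R)\Lambda(s)+T(s),$$
with equality at $a$ and $a'$. In particular $0\le\Lambda\le C_\eta k^{-n}h_\partial$. With (3.1) we obtain
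$$\partial[h]\ge\partial[b]+\partial[T]-C_\eta k^{-2}h_\partial.$$
Combining this with (3.1), Proposition 5(b) and Lemma 6 gives
$$\mathfrak B\ge\big(\delta-C\eta^{1/(2n)}\big)\mathbf A_I+\partial[b]-C_\eta k^{-2}(h_\partial+\mathbf h_I). \tag{5.2}$$
Fix $\eta$ so that the first coefficient is at least $\delta/2$.

It remains to bound $\mathbf h_I$. Let $\bar b$ be the chord of $b$ on $I$. Then $2\int_I(\bar b-b)\le\partial[b]$, and Proposition 5(a) gives
$$0\le b-Rz\le h-V_sz\le Ck\mathcal A.$$
So the nonnegative concave function $\bar b-Rz$ has integral at most $C(k\mathbf A_I+\partial[b])$. Its value at the midpoint obeys a bound of the same form, and this value is $\bar b(\frac12)$ because $z(\frac12)=0$. Since $\int_IRz\le\int_I\bar b\le\bar b(\frac12)$, we conclude that
$$\mathbf h_I\le C(k\mathbf A_I+\partial[b]).$$
Inserting this and (5.1) in (5.2) gives
$$(1+Ck^{-2})\mathfrak B\ge c(\mathbf A_I+\mathbf h_I/k)-Ck^{-2}\mathbf h_I,$$
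which suffices for large $k$. ∎

## 6. Proof of Theorem A

Since $\mathcal E$ is simple and $(*)$ holds, $\operatorname{Aut}(X,L_k)$ is discrete. So (1)⇒(2) is Stoppa's theorem [St]. The implications (2)⇒(3)⇒(4) follow from the definitions and $\beta_k=\mathrm{DF}(\mathcal X_S,L_k)$.

Assume (4), and suppose that $c_1(L_k)$ contains no cscK metric along a sequence $k\to\infty$. By (T4), there are $\varphi=\varphi_k\in\mathcal P(L_k)$ with
$$M(\varphi)<\min\{\beta_k,\,c_1/(2k)\}\,J(\varphi).$$
Proposition 7 and (3.5) give
$$\tfrac12c_1(\mathbf A+\mathbf h/k)<(|\alpha|-\alpha)V_X\beta_k.$$
Thus $\alpha<0$. The rest of the proof excludes this, using that (1.1) does not split.

All these quantities are homogeneous under $\varphi\mapsto a\varphi(a^{-1}\cdot)$. After scaling and adding a constant, we may assume $\ell(s)=s$. Then, by (3.1),
$$\mathbf A=O(k^{n-2}),\qquad\mathbf h=O(k^{n-1}),\qquad E(\varphi)\to\tfrac12,\qquad J(\varphi)\le2.$$
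Put $\mu=\mu_\varphi$. We claim that
$$\int A_X\,d\mu\le C,\qquad\int(-\varphi)_+\,d\mu\to0. \tag{6.1}$$
The first bound follows from $M(\varphi)\le1$ and (2.3), since $\pm K_X\le CL_k$. For the second, $-g\le f$ and (2.6) give $E(w_0(\varphi))\to0$. Now apply (2.4) to $w_0(\varphi)\le\min(\varphi,0)$.

Fix a small $t$, independent of $k$, with $1/t\in\mathbb N$, and put $\lambda=1-3t$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ and may depend on $t$, while $C$ and $c$ do not. Choose $s=s_k\in(1-t,1)$ with $h(s)=O(k^{n-1})$ and $\mathcal A(s)=O(k^{n-2})$. Then $z(s)\to0$, and Proposition 5(a) gives
$$T_{u_s}(t)=O(k^{n-1-1/n}). \tag{6.2}$$

Let $W_m\subset H^0(mL_k)$ consist of the sections of weight at least $m\lambda$ for $\varphi$. This graded series is nonzero, since $\max\varphi\ge s-z(s)>\lambda$. Let $\mathcal J$ be its asymptotic multiplier ideal with coefficient $1/t$ [La, Chapter 11]. After passing to a subsequence, one of two cases holds for all $k$.

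**Case 1: the zero locus of $\mathcal J$ dominates $B$.** It then contains a prime divisor $G$ dominating $B$, and every section in $W_m$ vanishes to order at least $tm$ along $G$.

Suppose first that $G\ne D$. We claim that $G\cap D\not\subset\pi^{-1}(Z)$. The divisor $G$ is defined by a section of $\operatorname{Sym}^j\mathcal E^*\otimes N$, with $j\ge1$ and $N$ a line bundle on $B$. Contracting $j-1$ times with $S$ gives a morphism $\mathcal E\to N\otimes S^{1-j}$. If the claim fails, its restriction to $S$ vanishes nowhere outside $Z$. Since $Z$ has codimension two, that restriction is an isomorphism. Then $\mathcal E$ splits, contradicting simplicity.

So $G\cap D$ contains the strict transform of a prime divisor $\Gamma\subset B$. Let $s'\in(1-t,1)$ be rational and put $\theta'=\theta+s'\xi$. The series induced by $W_\bullet$ on the slice $s'$ vanishes to order at least $tm$ along $\Gamma$. By (T5),
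$$\big|\{g>\lambda\}\cap\Sigma_{s'}\big|\le\frac{\operatorname{vol}_B(\theta'-t\Gamma)}{n!}\le V_{s'}-ctk^{n-1}.$$
The last step uses the Khovanskii–Teissier inequality
$$\operatorname{vol}(\theta'-t\Gamma)\le\theta'^n\Big(1-t\,\frac{\Gamma\cdot\theta'^{n-1}}{\theta'^n}\Big)_+^n$$
and the bound $\Gamma\cdot\theta'^{n-1}\ge(k/2)^{n-1}$, which is uniform in $\Gamma$. If $G=D$, the induced series is zero, so the same upper bound holds.

In either situation, $f\ge s'-\lambda\ge2t$ on a subset of $\Sigma_{s'}$ of volume at least $ctk^{n-1}$. Hence $T_{u_{s'}}(t)\ge ct^2k^{n-1}$. Letting $s'\to s$ contradicts (6.2).

**Case 2: $\mathcal J$ is trivial on the general fibre.** Fix $k_1$ with $L_{k_1}$ very ample. By Nadel vanishing and Castelnuovo–Mumford regularity, $\mathcal J\otimes\mathcal O(K_X+t^{-1}L_k+(n+2)L_{k_1})$ is globally generated [La, §9.4]. So the functions
$$\psi_1=\max\{\lambda-tv(\mathcal J),0\},\qquad\psi=\max\{\psi_1,\Phi_s\}$$
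belong to $\mathcal P(\omega)$, where $\omega=(1+Ct)L_k$.

The valuative description of $\mathcal J$ gives $\lambda-tv(\mathcal J)\le\varphi+tA_X$. Also $\Phi_s\le\varphi+tv(D)\le\varphi+tA_X$. By (6.1),
$$E_\omega(\psi)\le\|\mu\|_\omega+\int\psi\,d\mu\le\tfrac12+Ct+o(1). \tag{6.3}$$

We now bound $E_\omega(\psi)$ from below. Put
$$\Pi_j=(\omega,\psi)^{n+1-j}(\theta,0)^j,\qquad a_j=(\omega,\psi)\cdot\Pi_j.$$
Since $\psi\ge0$ and $L_k=\theta+D$, formula (2.1) gives $a_j\ge a_{j+1}+\Pi_j|_D$ for $0\le j<n$.

On $D$ we have $\psi\ge s+u_s$, and both $\omega|_D$ and $\theta$ are $\le2\Omega_s$. Monotonicity of the pairing gives
$$\Pi_j|_D\ge s(n+1-j)(\omega^{n-j}\cdot\theta^j\cdot D)+(2\Omega_s,2u_s)^{n+1}\ge\big(\lambda(n+1-j)-o(1)\big)\theta^n.$$
The class $\theta^n$ is represented by general fibres, on which $\psi_1\equiv\lambda$. So $a_n\ge(\omega,\psi_1)^2(\theta,0)^n\ge2\lambda\theta^n$. Summing over $j$,
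$$a_0\ge\Big(\lambda\Big(\frac{(n+1)(n+2)}2+1\Big)-o(1)\Big)\theta^n.$$
Since $L_k^{n+1}=(n+1+o(1))\theta^n$, we obtain
$$E_\omega(\psi)=\frac{a_0}{(n+2)\,\omega^{n+1}}\ge\frac12+\frac1{(n+1)(n+2)}-Ct-o(1).$$
For small $t$ this contradicts (6.3). Theorem A is proved. ∎

## 7. Examples and proof of Theorem B

### The bundles

Let $(B,L)$ be a surface of Picard number at least two. Choose a line bundle $\xi$ with $\xi\cdot L=0$ and $\xi^2<0$. Let $Z$ consist of copies of a given complete intersection germ at $N>h^0(K_B+\xi)$ general points.

No nonzero section of $K_B+\xi$ vanishes at $N-1$ of these points, so the Cayley–Bacharach condition holds. For every $j\in\mathbb Z$, the Serre construction [HL, Theorem 5.1.1] gives a locally free extension (1.1) with $S=j\xi$ and $Q=(j+1)\xi$.

Any saturated line subsheaf other than $S$ maps nontrivially to $Q\otimes I_Z$. Since $Z\ne\emptyset$, it has strictly smaller slope. So $\mathcal E$ is strictly semistable, and by [RT] these other subsheaves have positive DF invariant for $k\gg0$.

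The bundle is simple. Indeed, an endomorphism preserves $S$. After subtracting a scalar, it factors through $Q\otimes I_Z$ and extends to a map $Q\to\mathcal E$. This map is zero, because $\operatorname{Hom}(Q,Q\otimes I_Z)=\operatorname{Hom}(Q,S)=0$.

By (1.2), $\mathcal E$ is therefore adiabatically slope stable whenever
$$\kappa=(2j+1)|\xi^2|-\tfrac12K_B\cdot\xi-\tfrac32\operatorname{length}Z>0.$$
If $(*)$ holds, $Z$ is curvilinear and $j$ is large, Theorem A gives cscK metrics for all $k\gg0$, although $\mathcal E$ is not sufficiently smooth.

### Proof of Theorem B

Take the germ $\mathfrak j$. Choose $N$ so large that also $3N/20>2|\xi^2|$. Then choose $j$ with $0<\kappa\le2|\xi^2|$. The resulting bundle is simple and adiabatically slope stable. We destabilise $X$ by modifying $\mathcal X_S$ where $(X,D)$ is not log canonical, in the spirit of Odaka [Od].

Since $\operatorname{lct}(\mathfrak j)<1$, no element of $\mathfrak j$ defines a smooth or nodal curve. So $\mathfrak j\subset(x,y)^2$, and the quadratic parts of its elements form a vector space of squares. In suitable coordinates, $\mathfrak j\subset(x^2)+(x,y)^3$. The monomial valuation with weights $(3,2)$ then takes a value $q\ge6$ on $\mathfrak j$.

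Let $v_1,\dots,v_N$ be the pull-backs to $X$ of these valuations at the $N$ points. The section $\sigma_D$ defining $D$ has $v_i(\sigma_D)=q$. Put $\gamma=3/5$. For $m$ divisible by $5$, filter $H^0(X,mL_k)$ by
$$\chi(\sigma)=\min\Big\{\operatorname{ord}_D\sigma,\ \min_i\frac{v_i(\sigma)-\gamma m}q\Big\}.$$

*Finite generation.* Let $G$ be the sum of the exceptional divisors on the base change of $X$ to the weighted blow-up of $B$. For large $k$, the divisors $L_k$, $L_k-D$, $L_k-\gamma G$ and $L_k-D-\gamma G$ are semiample. So the ring
$$\bigoplus_{0\le d\le m,\ 0\le y\le\gamma m}H^0(mL_k-dD-yG)$$
is finitely generated. In degree $m$, the space $\{\chi\ge\lambda\}$ is the sum of the images of the summands with $d+(y-\gamma m)/q\ge\lambda$. Hence $q\chi$ is a finitely generated integral filtration and defines a test configuration.

*The weights.* Let $c(y)=\#\{(a,b)\in\mathbb Z_{\ge0}^2:3a+2b<y\}$. For large $k$ and $0\le d\le m$, the space
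$$H^0(X,mL_k-dD)=H^0\big(B,\operatorname{Sym}^{m-d}(\mathcal E^*\otimes Q)\otimes\mathcal O(m\theta)\big)$$
separates $m$-jets at the $N$ points. So the codimension of $\{\chi\ge\lambda\}$ in $\{\operatorname{ord}_D\ge\lambda\}$ is

- $N(m-d+1)\,c(\gamma m-q(d-\lambda))$ for $d-1<\lambda\le d$ and $1\le d\le m$;
- $N(m+1)\,c(\gamma m+q\lambda)$ for $\lambda\le0$.

Integrating in $\lambda$, the total weight of $\chi$ is smaller than that of $\operatorname{ord}_D$ by
$$\frac{N(m+1)}q\Big(\frac m2\int_{\gamma m-q}^{\gamma m}c+\int_0^{\gamma m}c\Big).$$
For integers $i\ge0$ and $i<y\le i+1$, we have $c(y)=i^2/12+i/2+O(1)$. So the loss equals $N(m+1)(d_0m^3+d_1m^2)+O(m^2)$, where
$$d_0=\frac{\gamma^2}{24}+\frac{\gamma^3}{36q},\qquad d_1=\frac{(5-q)\gamma}{24}+\frac{5\gamma^2}{24q}.$$

*The invariant.* If the dimension is $a_0m^3+a_1m^2+\cdots$ and the total weight is $b_0m^4+b_1m^3+\cdots$, then $\mathrm{DF}=2(a_1b_0-a_0b_1)/a_0^2$. Here $6a_0=L_k^3$ and $a_1/a_0=\hat S/2=1+O(1/k)$. Therefore
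$$L_k^3\,\mathrm{DF}(\chi)=\kappa+12Nd_1+O(1/k).$$
Since $q\ge6$,
$$12d_1=\frac{3(5-q)}{10}+\frac9{10q}\le-\frac3{20}.$$
By our choices $\kappa<3N/20$, so $\mathrm{DF}(\chi)<0$ for all large $k$. Thus $(X,L_k)$ is K-unstable, and $c_1(L_k)$ contains no cscK metric by [Do]. ∎

## References

- [AZ] H. Abban, Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022).
- [BP] B. Berndtsson, M. Păun, *Bergman kernels and subadjunction*, preprint (2010).
- [BC] S. Boucksom, H. Chen, *Okounkov bodies of filtered linear series*, Compos. Math. 147 (2011).
- [BHJ] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs*, Ann. Inst. Fourier 67 (2017).
- [BJ1] S. Boucksom, M. Jonsson, *Global pluripotential theory over a trivially valued field*, Ann. Fac. Sci. Toulouse 31 (2022).
- [BJ2] S. Boucksom, M. Jonsson, *A non-Archimedean approach to K-stability, I*, arXiv:2107.11221.
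- [BJ3] S. Boucksom, M. Jonsson, *A non-Archimedean approach to K-stability, II*, arXiv:2206.09492.
- [BJ4] S. Boucksom, M. Jonsson, *On the Yau–Tian–Donaldson conjecture for weighted cscK metrics*, arXiv:2509.15016.
- [BJT] S. Boucksom, M. Jonsson, A. Trusiani, *Weighted extremal Kähler metrics on resolutions of singularities*, preprint (2024).
- [DZ] T. Darvas, K. Zhang, *A YTD correspondence for constant scalar curvature metrics*, arXiv:2509.15173.
- [Do] S. Donaldson, *Lower bounds on the Calabi functional*, J. Differential Geom. 70 (2005).
- [Ho] Y.-J. Hong, *Constant Hermitian scalar curvature equations on ruled manifolds*, J. Differential Geom. 53 (1999).
- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.
- [KR] J. Keller, J. Ross, *A note on Chow stability of the projectivisation of Gieseker stable bundles*, arXiv:1110.4489.
- [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
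- [La] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.
- [LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. ÉNS 42 (2009).
- [Li] C. Li, *Geodesic rays and stability in the cscK problem*, Ann. Sci. ÉNS 55 (2022).
- [Od] Y. Odaka, *The GIT stability of polarized varieties via discrepancy*, Ann. of Math. 177 (2013).
- [OS] A. Ortu, L. M. Sektnan, *Constant scalar curvature Kähler metrics and semistable vector bundles*, arXiv:2406.08284.
- [RT] J. Ross, R. Thomas, *An obstruction to the existence of constant scalar curvature Kähler metrics*, J. Differential Geom. 72 (2006).
- [St] J. Stoppa, *K-stability of constant scalar curvature Kähler manifolds*, Adv. Math. 221 (2009).
- [Tr] A. Trusiani, *A solution to the Yau–Tian–Donaldson conjecture through special Fujita approximations*, arXiv:2605.30063.
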